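\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Dcal{\mathcal{D}}
\def\Ecal{\mathcal{E}}
\def\Hcal{\mathcal{H}}
\def\Ebb{\mathbb{E}}
\def\Pbb{\mathbb{P}}
\def\Rbb{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HS}{HS}
\let\epsilon\varepsilon
\let\phi\varphi

\title{A short proof of space-time regularity for\\ stochastic heat equations on p.c.f. fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hambly and Yang proved that the linear stochastic heat equation on a p.c.f. self-similar set with a regular harmonic structure has a jointly H\"older continuous solution. We give a short proof which works directly with finite sums of eigenfunctions. Its geometric input is the definition of the resistance metric and a lower bound on the measure of balls. It uses no chaining, no estimates on heat kernels or resolvents, and no eigenvalue asymptotics. For smoothed noise it also gives the larger H\"older exponent that Hambly and Yang conjectured.
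\end{abstract}

\section{Introduction}

The stochastic heat equation
\begin{equation*}
\frac{\partial u}{\partial t} = Lu + \dot W,
\end{equation*}
with $L$ a Laplacian and $\dot W$ a space-time white noise, has function-valued solutions on $\Rbb^n$ only when $n=1$. On an interval the solution is H\"older continuous of every order below $\frac12$ in space and below $\frac14$ in time \cite{Wal86}. Hambly and Yang \cite{HY18} extended this to post-critically finite (p.c.f.) self-similar sets, such as the Sierpinski gasket. There the spatial exponent is $\frac12$ in the resistance metric and the temporal exponent is $\frac12(1-\frac{d_s}{2})$, where $d_s$ is the spectral dimension. They also treated noise smoothed by a Bessel potential.

Their proof builds Kolmogorov-type theorems by chaining along partitions of the fractal. It constructs point values of the solution from a Lipschitz estimate on the resolvent density, and it needs two separate temporal estimates, one of which rests on eigenvalue asymptotics and supremum bounds for eigenfunctions. A final argument identifies the continuous version with the $L^2$-valued solution. The sequel \cite{HY17} treats more general equations with the same tools. More recently, Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK26} obtained H\"older regularity for the parabolic Anderson model on unbounded spaces, from sub-Gaussian heat kernel estimates and the general Kolmogorov--Chentsov theorem of \cite{KU23}. Hu and Lee \cite{HL26} treated smoothed additive noise on Euclidean domains, using pointwise bounds on spectral sums which they derive from the heat kernel. The temporal exponents in these two papers are the analogues of the one proved below.

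Our proof stays with the partial sums of the eigenfunction expansion until the last step. This has three advantages. The variance estimates follow by applying the resistance inequality to two explicit finite sums. The partial sums are already H\"older continuous, so their H\"older seminorms can be bounded by looking at a single pair of balls, with no chaining. Finally, the series then converges uniformly, so its sum is at once the random field, the continuous version and the $L^2$-valued solution.

The ingredients have well-known antecedents. The expansion in Ornstein--Uhlenbeck processes is that of \cite{Wal86,HY18}. Proposition \ref{spectral}(1) expresses the familiar link between effective resistance and the Gaussian free field. The averaging in Proposition \ref{spectral}(2) is the usual argument for on-diagonal heat kernel bounds for resistance forms \cite{Kum04,Cro07}, applied here to a spectral projection. Lemma \ref{morrey} is a special case of the Garsia--Rodemich--Rumsey inequality \cite{GRR70}; see \cite[Appendix A]{DKN07} for metric spaces and \cite{BL22} for its use on fractals. We prove it by the absorption device common in a priori estimates for PDEs. The idea of applying such an inequality to the partial sums of a Gaussian series also comes from \cite{GRR70}. What is offered here is the combination, which is short enough for every step to be proved in full.

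The paper is arranged as follows. The next subsection fixes the setting and states the theorem. Section \ref{spectralsec} bounds two spectral sums, Section \ref{ctysec} proves a continuity theorem for Gaussian series, and Section \ref{holdersec} combines them to finish the proof. Section \ref{sharpsec} is a supplement showing that the temporal exponent cannot be improved.

\subsection{Description of the problem}

The setting is that of \cite{HY18}. Let $(F,(\psi_i)_{i=1}^M)$ be a connected p.c.f. self-similar set with boundary $F^0$, carrying a regular harmonic structure with weights $r_1,\ldots,r_M\in(0,1)$. For a word $w=w_1\ldots w_n$ put $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$, $F_w=\psi_w(F)$ and $r_w=r_{w_1}\cdots r_{w_n}$. Define $d_H>0$ and $d_s<2$ by
\begin{equation*}
\sum_{i=1}^M r_i^{d_H}=1,\qquad d_s=\frac{2d_H}{d_H+1}.
\end{equation*}
Let $\mu$ be the self-similar probability measure with $\mu(F_w)=r_w^{d_H}$, and let $\Hcal=L^2(F,\mu)$, with norm $\Vert\cdot\Vert_\mu$. The harmonic structure determines a Dirichlet form $(\Ecal,\Dcal)$ on $\Hcal$ and a resistance metric
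\begin{equation*}
R(x,y)=\sup\left\{\frac{|f(x)-f(y)|^2}{\Ecal(f,f)}: f\in\Dcal,\ \Ecal(f,f)>0\right\}.
\end{equation*}
The Neumann Laplacian $L_N$ is the generator of $(\Ecal,\Dcal)$, and the Dirichlet Laplacian $L_D$ is the generator of the restriction of $\Ecal$ to functions vanishing on $F^0$. We fix $b\in\{N,D\}$ and write $L=L_b$.

We need three basic facts from Kigami's construction of these objects \cite[Theorem 3.3.4, Lemma 3.3.5, Theorem 3.4.6 and Corollary 3.4.7]{Kig01}.
\begin{enumerate}
\item[(K1)] The metric $R$ induces the topology of $F$, so $(F,R)$ is compact, and
\begin{equation}\label{res}
|f(x)-f(y)|^2\le R(x,y)\,\Ecal(f,f)\qquad (f\in\Dcal,\ x,y\in F).
\end{equation}
\item[(K2)] $R(\psi_w(x),\psi_w(y))\le r_wR(x,y)$ for every word $w$ and all $x,y\in F$.
\item[(K3)] $L$ has compact resolvent. Thus $\Hcal$ has an orthonormal basis $(\phi_k)_{k\ge1}\subset\Dcal$ with $-L\phi_k=\lambda_k\phi_k$, where $0\le\lambda_k\uparrow\infty$, and $\Ecal(\phi_j,\phi_k)=\lambda_k\delta_{jk}$.
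\end{enumerate}

Let $W$ be a cylindrical Wiener process on $\Hcal$, defined on a probability space with a complete filtration. For $\alpha\ge0$ we consider
\begin{equation}\label{SPDE}
du(t)=Lu(t)\,dt+(1-L)^{-\frac\alpha2}dW(t),\qquad u(0)=0.
\end{equation}
A \textit{mild solution} \cite{DZ14} is a predictable $\Hcal$-valued process such that, for each $t\ge0$,
\begin{equation}\label{mild}
u(t)=\int_0^t e^{(t-s)L}(1-L)^{-\frac\alpha2}\,dW(s)\quad\text{almost surely}.
\end{equation}
The coordinates $W^k=\langle\phi_k,W\rangle_\mu$ are independent standard Brownian motions. Set
\begin{equation*}
X^k_t=\int_0^te^{-\lambda_k(t-s)}\,dW^k_s,\qquad \xi_k(t,x)=(1+\lambda_k)^{-\frac\alpha2}X^k_t\,\phi_k(x),
\end{equation*}
taking each $X^k$ continuous. The $\xi_k$ are independent centred Gaussian fields which vanish at $t=0$.

\begin{thm}\label{main}
Let $b\in\{N,D\}$, $\alpha\ge0$ and $\kappa=\min\{1,\,1-\frac{d_s}{2}+\alpha\}$.
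\begin{enumerate}
\item Almost surely, the series $u=\sum_{k\ge1}\xi_k$ converges uniformly on $[0,T]\times F$ for every $T>0$. It also converges in $L^2(\Pbb)$ at each point, so $u$ is a centred Gaussian field.
\item Almost surely, for all $T>0$, $\beta\in(0,\frac\kappa2)$ and $\gamma\in(0,\frac12)$ there is $K<\infty$ such that
\begin{equation*}
|u(s,x)-u(t,y)|\le K\left(|s-t|^\beta+R(x,y)^\gamma\right)\qquad(s,t\in[0,T],\ x,y\in F).
\end{equation*}
\item The process $(u(t,\cdot))_{t\ge0}$ is an $\Hcal$-continuous mild solution of \eqref{SPDE}, and every mild solution is a version of it.
\end{enumerate}
\end{thm}

\begin{rem}\label{compare}
Call a function \textit{essentially $\delta$-H\"older} if it is H\"older continuous of every order below $\delta$. By (2), $u$ is essentially $\frac12$-H\"older in space. Taking $\gamma=\beta$, it is essentially $\frac\kappa2$-H\"older on $[0,T]\times F$ for the metric $\max\{|s-t|,R(x,y)\}$. The main result of \cite[Theorems 5.6 and 5.7]{HY18} consists of these two statements and (3), with $\frac\kappa2$ replaced by
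\begin{equation*}
\delta^\alpha=\tfrac12\min\left\{1,\ \max\{1-\tfrac{d_s}{2},\ 1-d_s+\alpha\}\right\}\le\tfrac\kappa2 .
\end{equation*}
So Theorem \ref{main} contains that result, and the case $\alpha=0$ is \cite[Theorem 1.2]{HY18}. For $0<\alpha<d_s$ the inequality is strict, and $\frac\kappa2$ is the exponent conjectured in \cite[Remark 5.9]{HY18}.
\end{rem}

Throughout, $B(x,r)$ is a closed ball, and $c,C$ are positive deterministic constants which may change from line to line.

\section{Spectral estimates}\label{spectralsec}

Self-similarity enters the proof only through the following lemma.

\begin{lem}\label{volume}
There is $c_1>0$ such that $\mu(B(x,r))\ge c_1r^{d_H}$ for all $x\in F$ and $r\in(0,1]$.
\end{lem}
\begin{proof}
Since $F=\bigcup_i\psi_i(F)$, there is an infinite word all of whose prefixes $w$ satisfy $x\in F_w$. Take the shortest prefix with $r_w\diam F\le r$. Then $F_w\subseteq B(x,r)$ by (K2), so $\mu(B(x,r))\ge r_w^{d_H}$. Either $w$ is empty and $r_w=1$, or $r_w>r\min_ir_i/\diam F$ by minimality.
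\end{proof}

\begin{prop}[Spectral sums]\label{spectral}
The eigenfunctions satisfy the following bounds.
\begin{enumerate}
\item $\displaystyle\sum_{k:\,\lambda_k>0}\lambda_k^{-1}\left(\phi_k(x)-\phi_k(y)\right)^2\le R(x,y)$ for all $x,y\in F$.
\item $\displaystyle\sup_{x\in F}\sum_{k\ge1}(1+\lambda_k)^{-\sigma}\phi_k(x)^2<\infty$ for every $\sigma>\frac{d_s}{2}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $S$ be the part of the sum with $0<\lambda_k\le a$, and let
\begin{equation*}
f=\sum_{0<\lambda_k\le a}\lambda_k^{-1}\left(\phi_k(x)-\phi_k(y)\right)\phi_k .
\end{equation*}
Then $f(x)-f(y)=\Ecal(f,f)=S$, so \eqref{res} reads $S^2\le R(x,y)S$. Now let $a\to\infty$.

(2) Fix $x\in F$ and $a\ge1$, and let
\begin{equation*}
P=P(a)=\sum_{1+\lambda_k\le a}\phi_k(x)^2,\qquad f=\sum_{1+\lambda_k\le a}\phi_k(x)\phi_k .
\end{equation*}
Then $f(x)=\Vert f\Vert_\mu^2=P$ and $\Ecal(f,f)\le aP$. For $y\in B(x,r)$, \eqref{res} gives $P^2\le2f(y)^2+2raP$. If $r\le1$, averaging over $y\in B(x,r)$ and using Lemma \ref{volume} yields
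\begin{equation*}
P^2\le2c_1^{-1}r^{-d_H}P+2raP.
\end{equation*}
Choose $r=a^{-1/(d_H+1)}$, so that $r^{-d_H}=ra=a^{d_s/2}$. We get $P(a)\le Ca^{d_s/2}$ with $C$ independent of $x$ and $a$. By Tonelli's theorem the sum in (2) equals $\sigma\int_1^\infty P(a)a^{-\sigma-1}\,da$, which is therefore bounded uniformly in $x$.
\end{proof}

\section{A Kolmogorov-type continuity theorem}\label{ctysec}

In this section $(Z,\rho)$ is a compact metric space and $m$ is a finite Borel measure on it such that, for some $c_2,Q>0$,
\begin{equation}\label{mass}
m(B(z,r))\ge c_2r^Q\qquad(z\in Z,\ 0<r\le1).
\end{equation}
We write $[f]_\gamma=\sup_{z\ne z'}|f(z)-f(z')|/\rho(z,z')^\gamma$. The next lemma bounds this seminorm when it is already known to be finite.

\begin{lem}\label{morrey}
Let $\gamma\in(0,1]$ and $p\ge1$. There is a constant $C$ such that every $f:Z\to\Rbb$ with $[f]_\gamma<\infty$ satisfies
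\begin{equation*}
[f]_\gamma^p\le C\iint_{z\ne z'}\frac{|f(z)-f(z')|^p}{\rho(z,z')^{\gamma p+2Q}}\,m(dz)\,m(dz').
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $A=[f]_\gamma>0$. Pick $z_0,z_1$ at distance $r>0$ with $|f(z_0)-f(z_1)|\ge\frac34Ar^\gamma$, and put $\epsilon=\min\{4^{-1/\gamma},1/\diam Z\}$. On each of the balls $B(z_i,\epsilon r)$, the function $f$ differs from $f(z_i)$ by at most $\frac14Ar^\gamma$. Hence
\begin{equation*}
|f(z)-f(z')|\ge\tfrac14Ar^\gamma\quad\text{and}\quad0<\rho(z,z')\le2r
\end{equation*}
for $z\in B(z_0,\epsilon r)$ and $z'\in B(z_1,\epsilon r)$. By \eqref{mass}, these pairs contribute at least
\begin{equation*}
c_2^2(\epsilon r)^{2Q}\left(\tfrac14Ar^\gamma\right)^p(2r)^{-\gamma p-2Q}=cA^p
\end{equation*}
to the integral. The powers of $r$ cancel, so $c$ does not depend on $f$.
\end{proof}

\begin{thm}[Continuity theorem]\label{cty}
Let $\gamma\in(0,\frac12)$. Let $(\zeta_k)_{k\ge1}$ be independent centred Gaussian processes on $Z$, all vanishing at some fixed point $z_*$, with $[\zeta_k]_\gamma<\infty$ almost surely. Suppose that
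\begin{equation}\label{variance}
\sum_{k\ge1}\Ebb\left[(\zeta_k(z)-\zeta_k(z'))^2\right]\le C\rho(z,z')\qquad(z,z'\in Z).
\end{equation}
Then $\sum_k\zeta_k$ converges in $L^2(\Pbb)$ at each point. Almost surely it converges uniformly on $Z$, and $[\sum_k\zeta_k]_\gamma<\infty$.
\end{thm}
\begin{proof}
Let $u_n=\zeta_1+\cdots+\zeta_n$. Its paths are continuous, so it is jointly measurable and $[u_n]_\gamma$ is a random variable. Choose $p\ge2$ with $\frac p2\ge\gamma p+2Q$. For fixed $z,z'$ the sequence $u_n(z)-u_n(z')$ is a centred Gaussian martingale with variance at most $C\rho(z,z')$. By Doob's $L^p$ inequality,
\begin{equation*}
\Ebb\left[\sup_n|u_n(z)-u_n(z')|^p\right]\le C\rho(z,z')^{\frac p2}.
\end{equation*}
Apply Lemma \ref{morrey} to each $u_n$, and take the supremum and the expectation inside the integral:
\begin{equation*}
\Ebb\left[\sup_n\,[u_n]_\gamma^p\right]\le C\iint_{z\ne z'}\rho(z,z')^{\frac p2-\gamma p-2Q}\,m(dz)\,m(dz')<\infty .
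\end{equation*}
So $K=\sup_n[u_n]_\gamma$ is almost surely finite, and then $(u_n)$ is equicontinuous.

Taking $z'=z_*$ in \eqref{variance} shows that $u_n(z)$ is an $L^2$-bounded martingale, which converges almost surely and in $L^2(\Pbb)$. Thus almost surely $(u_n)$ converges on a countable dense subset of $Z$. An equicontinuous sequence on a compact space with this property converges uniformly, and the limit has seminorm at most $K$.
\end{proof}

\section{H\"older regularity}\label{holdersec}

It remains to check \eqref{variance} for the fields $\xi_k$. By It\^o's isometry,
\begin{equation}\label{OU}
\Ebb\left[(X^k_t)^2\right]=\int_0^te^{-2\lambda_k\tau}\,d\tau\le\frac1{2\lambda_k}\qquad\text{when }\lambda_k>0 .
\end{equation}

\subsection{Spatial estimate}

\begin{prop}\label{space}
For all $t\ge0$ and $x,y\in F$,
\begin{equation*}
\sum_{k\ge1}\Ebb\left[(\xi_k(t,x)-\xi_k(t,y))^2\right]\le\tfrac12R(x,y).
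\end{equation*}
\end{prop}
\begin{proof}
If $\lambda_k=0$ then $\phi_k$ is constant by \eqref{res}, and the $k$th term vanishes. For the other terms use $(1+\lambda_k)^{-\alpha}\le1$, \eqref{OU} and Proposition \ref{spectral}(1).
\end{proof}

\subsection{Temporal estimate}

\begin{prop}\label{time}
Let $T>0$ and $\theta\in(0,\kappa)$. There is $C$ such that, for all $s,t\in[0,T]$ and $x\in F$,
\begin{equation*}
\sum_{k\ge1}\Ebb\left[(\xi_k(t,x)-\xi_k(s,x))^2\right]\le C|t-s|^\theta .
\end{equation*}
\end{prop}
\begin{proof}
Let $h=t-s\ge0$ and $v_k=\Ebb[(X^k_t-X^k_s)^2]$. If $\lambda_k=0$ then $v_k=h$. Otherwise $X^k_t-X^k_s$ is the sum of the independent variables $(e^{-\lambda_kh}-1)X^k_s$ and $\int_s^te^{-\lambda_k(t-\tau)}\,dW^k_\tau$, so \eqref{OU} gives
\begin{equation*}
v_k\le\frac{(1-e^{-\lambda_kh})^2+1-e^{-2\lambda_kh}}{2\lambda_k}=\frac{1-e^{-\lambda_kh}}{\lambda_k}.
\end{equation*}
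In both cases $v_k\le h$ and $(1+\lambda_k)v_k\le T+1$. Since $0<\theta<1$, it follows that
\begin{equation*}
v_k=v_k^\theta\,v_k^{1-\theta}\le h^\theta\,(T+1)^{1-\theta}(1+\lambda_k)^{\theta-1}.
\end{equation*}
Multiply by $(1+\lambda_k)^{-\alpha}\phi_k(x)^2$, sum over $k$, and apply Proposition \ref{spectral}(2) with $\sigma=1+\alpha-\theta>\frac{d_s}{2}$.
\end{proof}

\subsection{H\"older regularity of solution}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T\ge1$, $\theta\in(0,\kappa)$ and $\gamma\in(0,\frac12)$. Equip $Z=[0,T]\times F$ with
\begin{equation*}
\rho((s,x),(t,y))=\max\{|s-t|^\theta,R(x,y)\},\qquad m=dt\otimes\mu .
\end{equation*}
As $\theta<1$, $\rho$ is a metric, and $Z$ is compact. A ball of radius $r\le1$ is the product of an interval of length at least $r^{1/\theta}$ and a ball of radius $r$ in $F$. So \eqref{mass} holds with $Q=\frac1\theta+d_H$, by Lemma \ref{volume}.

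The identity $X^k_t=W^k_t-\lambda_k\int_0^tX^k_s\,ds$ shows that $X^k$, like Brownian motion, is almost surely H\"older continuous on $[0,T]$ of order $\theta\gamma<\frac12$. By \eqref{res}, $\phi_k$ is $\frac12$-H\"older on $F$. Hence $[\xi_k]_\gamma<\infty$ almost surely. Each $\xi_k$ vanishes at $t=0$, and Propositions \ref{space} and \ref{time} together give \eqref{variance}.

Theorem \ref{cty} now shows that $u=\sum_k\xi_k$ converges in $L^2(\Pbb)$ at each point and almost surely uniformly on $Z$, and that for some almost surely finite $K$,
\begin{equation*}
|u(s,x)-u(t,y)|\le K\max\{|s-t|^{\theta\gamma},R(x,y)^\gamma\}\qquad\text{on }Z.
\end{equation*}
Let $T\uparrow\infty$, $\theta\uparrow\kappa$ and $\gamma\uparrow\frac12$ along a sequence, and set $u=0$ on the union of the exceptional null sets. On a bounded space a H\"older bound implies those with smaller exponents, so (1) and (2) follow.

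For (3), the integrand in \eqref{mild} is diagonal in the basis $(\phi_k)$, so its Hilbert--Schmidt norm satisfies
\begin{equation*}
\int_0^t\left\Vert e^{(t-s)L}(1-L)^{-\frac\alpha2}\right\Vert_{\HS}^2ds=\sum_{k\ge1}\frac{\Ebb[(X^k_t)^2]}{(1+\lambda_k)^\alpha}=\int_F\sum_{k\ge1}\Ebb\left[\xi_k(t,x)^2\right]\mu(dx).
\end{equation*}
This is finite by Proposition \ref{time} with $s=0$. The stochastic integral in \eqref{mild} therefore exists in $\Hcal$, and its $k$th coefficient is $(1+\lambda_k)^{-\alpha/2}X^k_t$. By uniform convergence $u(t,\cdot)$ has the same coefficients, so \eqref{mild} holds. The process $u(t,\cdot)$ is adapted, and by (2) it is continuous in $\Hcal$, so it is predictable. Finally, \eqref{mild} determines any mild solution almost surely at each time.
\end{proof}

\section{Sharpness of the temporal exponent}\label{sharpsec}

The proof of the main theorem is complete. We close by showing that $\frac\kappa2$ is optimal, which together with Remark \ref{compare} settles the conjecture in \cite[Remark 5.9]{HY18}. For this alone we use the Weyl-type bound of Kigami and Lapidus \cite{KL93} (see \cite[Theorem 4.1.5]{Kig01}): there is $c_3$ such that $1+\lambda_k\le c_3k^{2/d_s}$ for all $k\ge1$.

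\begin{prop}
If $\beta>\frac\kappa2$ then $\limsup_{t\downarrow0}t^{-\beta}\Vert u(t,\cdot)\Vert_\mu=\infty$ almost surely. In particular $u$ is almost surely not $\beta$-H\"older on any $[0,T]\times F$.
\end{prop}
\begin{proof}
Let $t_n=n^{-2/d_s}$. For $k\le n$ we have $1+\lambda_k\le c_3/t_n$, and so $\Ebb[(X^k_{t_n})^2]\ge e^{-2c_3}t_n$. Let $G_{k,n}$ be $X^k_{t_n}$ divided by its standard deviation; for each $n$ these are independent standard Gaussians. Keeping the first $n$ terms of Parseval's identity, or only the first term, gives
\begin{equation*}
\Vert u(t_n,\cdot)\Vert_\mu^2\ge c\,t_n^{1-\frac{d_s}{2}+\alpha}\,\frac1n\sum_{k=1}^nG_{k,n}^2\qquad\text{and}\qquad\Vert u(t_n,\cdot)\Vert_\mu^2\ge c\,t_n\,G_{1,n}^2 .
\end{equation*}
One of these two powers of $t_n$ has exponent $\kappa<2\beta$. The average tends to $1$ in probability, and $G_{1,n}^2$ has a fixed law with no atom at $0$. So $t_n^{-\beta}\Vert u(t_n,\cdot)\Vert_\mu\to\infty$ in probability, and hence almost surely along a subsequence. The last assertion follows from $\Vert u(t,\cdot)\Vert_\mu\le\sup_x|u(t,x)-u(0,x)|$.
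\end{proof}

\end{document}
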